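# Tight Bounds on the Number of Runs in Two and More Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximum number of runs in an $n\times n$ two-dimensional string was known to lie between $\Omega(n^2\log n)$ and $O(n^2\log^2 n)$. We show that it is $\Theta(n^2\log n)$. More generally, an $m\times n$ array with $2\le m\le n$ has at most $8mn\log_2 m$ runs, and some binary array has at least $0.211\,mn\log_2 m-O(mn)$. For runs with at least $k$ repetitions in each direction, we determine the leading constant asymptotically as $k\to\infty$. In every dimension $d\ge3$, the maximum number of runs is $\Theta(n^{2d-2})$. The main tool is a weighted bound on runs in ordinary strings.

## 1. Introduction

A *2D run* is a subarray that is periodic both horizontally and vertically and cannot be extended by a row or column without increasing one of its periods. Runs at different positions are counted separately. Let $\rho(m,n)$ be the maximum number of 2D runs in an $m\times n$ array over any alphabet.

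### Previous results

Amir, Landau, Marcus and Sokol [1] introduced 2D runs and showed that $\rho(n,n)$ is $\Omega(n^2)$ and $O(n^3)$. Charalampopoulos, Radoszewski, Rytter, Waleń and Zuba [5] improved the upper bound to $O(n^2\log^2 n)$. Gawrychowski, Ghazawi and Landau [9] improved the lower bound to $\Omega(n^2\log n)$. For $n=2\cdot4^\ell$, their count gives $(5/192-o(1))\,n^2\log_2 n$ runs, where $5/192\approx0.026$.

The paper [9] also gives lower bounds for distinct tandems and distinct quartics. These are tight by [5] and by Charalampopoulos, Gawrychowski and Ghazawi [4], respectively. The number of runs is posed as an open problem in [4]. To our knowledge, the bounds of [5] and [9] were the best known.

### New results

**Theorem 1.** For all $2\le m\le n$,
$$0.211\,mn\log_2 m-O(mn)\;\le\;\rho(m,n)\;\le\;8mn\lfloor\log_2 m\rfloor ,$$
and $\rho(m,n)=\Theta(mn\log m)$.

This settles the open problem for every shape of array. It also improves the leading constant in the lower bound of [9] by a factor of more than 8. As a consequence, the $O(n^2\log n+\mathsf{output})$-time algorithm of [1] finds all runs of an $n\times n$ array in $O(n^2\log n)$ time.

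For an integer $k\ge2$, a *$k$-run* is a 2D run whose height and width are each at least $k$ times the corresponding period. Let $\rho_k(m,n)$ be the maximum number of $k$-runs, so that $\rho_2=\rho$.

**Theorem 2.** There are numbers $\varepsilon_k=O(\log\log k/\log k)$ such that, for all sufficiently large $k$ and all $2\le m\le n$,
$$(1-\varepsilon_k)\,mn\log_k m-O_k(mn)\;\le\;\rho_k(m,n)\;\le\;(1+\varepsilon_k)\,mn\log_k m .$$

The definition of a run extends directly to $d$ dimensions (Section 2).

**Theorem 3.** Let $d\ge3$ and $n\ge 2d$. The maximum number of runs in a $d$-dimensional array of side $n$ lies between $(n/(2d))^{2d-2}$ and $d(d-1)2^{d+1}n^{2d-2}$.

All the lower bounds hold over the binary alphabet, and all the upper bounds hold over any alphabet. The exact leading constant in Theorem 1 remains open.

### Method

As in [1, 5], we associate each 2D run with a one-dimensional run $U$, of period $p$, in a horizontal strip of comparable height. In [5], $U$ is charged $O(|U|-2p+1)$. These charges can total $\Theta(n\log n)$ in one strip, which causes the extra logarithm.

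By symmetry, we need only count 2D runs that are at least as wide as they are tall. We show that these can be paid for by a smaller weight (Section 4), whose total is at most $2n$ in every strip (Section 3).

The bound on the total weight combines minima in sliding windows with the Lyndon-root technique of Bannai et al. [2]. Bannai, Mieno and Nakashima [3] used the rightmost Lyndon root in a related way to count primitively rooted squares. Our lower bounds use the staircase idea of [5, 9], with a Sturmian word supplying staircases at all scales.

## 2. Preliminaries

Positions start at $0$, and $[a,b)$ denotes $\{a,\dots,b-1\}$. A *period* of a string $S$ is an integer $p\ge1$ with $S[x]=S[x+p]$ whenever both letters exist. *The* period is the smallest one. A *run* of $S$ is an interval $U$ such that the period $p$ of $S[U]$ satisfies $2p\le|U|$, and $U$ cannot be extended left or right while keeping period $p$. A word is *primitive* if it is not a power of a shorter word.

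We use three classical facts.

* **Periodicity lemma** [7]. A string of length at least $p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$.
* **Three squares lemma** [6], in the form given in [8]. If $u^2,v^2,w^2$ are prefixes of one string, $|u|<|v|<|w|$, and $u$ is primitive, then $|u|+|v|\le|w|$.
* **Lyndon words** [10]. If $W$ is the lexicographically least rotation of a primitive word, then every proper nonempty suffix of $W$ is strictly greater than the prefix of $W$ of the same length.

If the smallest period of a string is $p$, its factors of length $p$ are primitive. The periodicity lemma therefore gives the following standard consequences.

**(P1)** If a string has smallest period $p$, and a factor of length at least $p+p'$ has period $p'$, then $p$ divides $p'$. In particular, every factor of length at least $2p$ has smallest period $p$.

**(P2)** Two runs with the same period $p$ that share at least $p$ positions coincide. Distinct runs with periods $p,p'$ share fewer than $p+p'$ positions.

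### Runs in arrays

Consider a box $I_1\times\dots\times I_d$ in a $d$-dimensional array. Fixing all its intervals except $I_j$ defines its *axis-$j$ string*, whose letters are the cross-sections perpendicular to axis $j$. The *period along axis $j$* is the smallest period of the fragment $I_j$ of this string.

The box is a *run* if each side is at least twice the corresponding period, and every extension by one layer within the array increases at least one period. For $d=2$ this is the definition in [1, 5, 9].

**Lemma 4.** A box is a run if and only if, for every $j$, the interval $I_j$ is a run of its axis-$j$ string.

*Proof.* Extend the box by one layer along axis $j$. Suppose the period along that axis is unchanged. Then the new layer is a copy of an existing layer, so all the other periods are unchanged too. Hence the extension increases some period exactly when it increases the period along axis $j$. ∎

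Now let $A$ be an $m\times n$ array. For a row interval $I$, let $A_I$ be the string of length $n$ whose letters are the columns of $A$ restricted to $I$. We write a 2D run as $R=[i,i+H)\times J$, with vertical period $q$ and horizontal period $p$. By Lemma 4, $J$ is a run of $A_{[i,i+H)}$.

**Lemma 5.** A subrectangle of $R$ with at least $q$ rows and at least $2p$ columns has smallest horizontal period $p$. A subrectangle with at least $p$ columns and at least $2q$ rows has smallest vertical period $q$.

*Proof.* Restricting $R$ to at least $2p$ consecutive columns preserves its smallest horizontal period, by (P1). Restricting further to at least $q$ consecutive rows preserves the set of distinct rows, and hence the horizontal periods. The second statement is symmetric. ∎

Call an interval $K\subseteq J$ *blocking* for $R$ if $i+H=m$, or if
$$A[i+H][y]\ne A[i+H-q][y]\quad\text{for some }y\in K.$$
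By Lemma 4, $J$ is blocking. Thus $R$ has a blocking interval of every length from $1$ to $|J|$.

## 3. A weighted bound on runs in strings

For an integer $g\ge1$ and a run $U$ with period $p$, define
$$T_g(U)=\{\,t\in\mathbb Z:\ 0\le t\le |U|-2\max(p,g),\ \ (t\bmod p)<g\,\}.$$
The *weight* of $U$ is $\omega_g(U)=|T_g(U)|$.

**Theorem 6.** For every string $S$ of length $n$ and every $g\ge1$,
$$\sum_{U\text{ a run of }S}\omega_g(U)\le 2n .$$

*Proof.* Append a new letter $S[n]$ that occurs nowhere else. Let $<_0$ be a total order on the enlarged alphabet, and let $<_1$ be its reverse. Write $x\prec_c y$ if the suffix starting at $x$ is lexicographically smaller under $<_c$ than the suffix starting at $y$.

We give each run $U$ a set of $\omega_g(U)$ pairs from $\{0,1\}\times[0,n)$, so that no pair is given to two runs.

**Roots.** Let $U=[s,e)$ have period $p$. Since $S[e]\ne S[e-p]$, we can choose $c$ with $S[e]<_c S[e-p]$. Let $W$ be the least rotation of $S[s,s+p)$ under $<_c$. Call $\lambda$ a *root* of $U$ if $[\lambda,\lambda+p)\subseteq U$ and $S[\lambda,\lambda+p)=W$.

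The roots are the members of one residue class modulo $p$ between $s$ and $e-p$ inclusive. The last root $\Lambda$ therefore satisfies
$$e-2p<\Lambda\le e-p. \tag{1}$$
Every root $\lambda$ has two properties.

* **(a)** $\lambda+p\prec_c\lambda$. Indeed, these suffixes agree until $S[e]$ is compared with $S[e-p]$.
* **(b)** $\lambda\prec_c y$ for every non-root $y\in[s,\Lambda+p)$. Indeed, the suffix at $y$ begins with a proper nonempty suffix of $W$, which is strictly greater than the prefix of $W$ of the same length.

**Ownership.** Say that $U$ *owns* $(c,x)$, with $c$ as chosen above, if the window $[x,x+g)$ is contained in $[s,\Lambda+p)$ and contains a root of $U$.

The owner can be recovered from $(c,x)$ as follows. By (b), the $\prec_c$-least position $\lambda$ in the window is a root. By (a) and (b), the first position $y>\lambda$ with $y\prec_c\lambda$ is $\lambda+p$. This determines $p$. By (P2), $U$ is the only run of period $p$ containing $[\lambda,\lambda+p)$. Hence each pair has at most one owner.

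**Counting.** It remains to find a different owned pair for each $t\in T_g(U)$.

If $p\ge g$, take $x=\Lambda-t$. By (1) and $t\le e-s-2p$, we have $x>s$. Also $x+g\le\Lambda+p$. The position $x+(t\bmod p)$ is congruent to $\Lambda$ modulo $p$ and lies between $x$ and $\Lambda$, so it is a root. It lies in the window because $(t\bmod p)<g$.

If $p<g$, take $x=s+t$. Then $x+g\le e-g<e-p<\Lambda+p$. The window consists of more than $p$ consecutive positions of $[s,e-p)$, so it contains a root.

In both cases $U$ owns $(c,x)$, and different values of $t$ give different values of $x$. ∎

## 4. The upper bound in Theorem 1

We first record a consequence of the three squares lemma. A similar claim is used in [1, 5].

**Lemma 7.** For every string $V$ and every $h\ge1$, there are at most two integers $H\in[h,2h)$ such that $[0,H)$ is a run of $V$.

*Proof.* Suppose there are three, $H_1<H_2<H_3$, with periods $q_1,q_2,q_3$. The period of a prefix is nondecreasing in its length, so maximality of the runs gives $q_1<q_2<q_3$. Since $q_2$ does not divide $q_1$, (P1) gives $H_1<q_1+q_2$.

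The prefixes of lengths $2q_1,2q_2,2q_3$ are squares of primitive words. By the three squares lemma,
$$H_3\ge 2q_3\ge2(q_1+q_2)>2H_1\ge2h,$$
a contradiction. ∎

**Proposition 8.** For every integer $g\ge1$, an $m\times n$ array has at most $4mn$ runs with height in $[2g,4g)$ and width at least $2g$. Here $m$ and $n$ are arbitrary.

*Proof.* Fix a top row $i$ with $i+2g\le m$, and let $S=A_{[i,i+2g)}$. We show that at most $4n$ of the runs in question have top row $i$.

Let $R=[i,i+H)\times J$ be one of them, with vertical period $q$ and horizontal period $p$. Since $q\le H/2<2g\le H$, Lemma 5 shows that $S[J]$ has smallest period $p$. Thus $J$ extends to a unique run $U$ of $S$ with period $p$. Assign $R$ to $U$.

Now fix a run $U=[s,e)$ of $S$ with period $p$, and put $\ell=2\max(p,g)$. Every 2D run $R$ assigned to $U$ has width at least $\ell$. Choose a blocking interval $[s+t,s+t+\ell)$ for $R$, and call $t$ the *offset* of $R$. All offsets lie in $\{0,\dots,|U|-\ell\}$. The following two claims concern only the 2D runs assigned to $U$.

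**Claim 1.** *Distinct runs whose offsets differ by less than $p$ have different heights.*

Suppose two such runs have the same height $H$. Their column intervals are runs of $A_{[i,i+H)}$ with period $p$. They share at least $\ell-(p-1)>p$ positions, so they coincide by (P2). The two 2D runs are then equal.

**Claim 2.** *At most two runs have any given offset $t$.*

Let $K=[s+t,s+t+\ell)$, and let $V$ be the string of rows of the subarray $[i,m)\times K$. Consider a run with offset $t$, height $H$ and vertical period $q$. By Lemma 5, $V[0,H)$ has smallest period $q\le H/2$. Since $K$ is blocking, $[0,H)$ is a run of $V$. Lemma 7 leaves at most two values of $H$, and Claim 1 allows at most one 2D run for each.

To finish, cut $\{0,\dots,|U|-\ell\}$ into consecutive groups of $p$ integers, the last possibly shorter. Consider a group of size $b$. By Claim 1, it contains the offsets of at most $2g$ runs, since there are only $2g$ possible heights. By Claim 2, it contains the offsets of at most $2b$ runs. The group also contains exactly $\min(g,b)$ elements of $T_g(U)$.

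Summing over the groups, at most $2\omega_g(U)$ runs are assigned to $U$. By Theorem 6, the total over all $U$ is at most $4n$. ∎

Now let $m\le n$. The shorter side of any 2D run lies in $[h,2h)$ for some $h\in\{2,4,\dots,2^{\lfloor\log_2 m\rfloor}\}$. Applying Proposition 8 with $g=h/2$ to the array and to its transpose gives at most $8mn$ runs for each $h$. Hence
$$\rho(m,n)\le8mn\lfloor\log_2 m\rfloor .$$

## 5. The lower bound in Theorem 1

For an infinite word $f$ and an integer $t\ge0$, let $F_t$ be the $m\times n$ array
$$F_t[x][y]=f[t+x+y].$$

**Lemma 9.** Let $[u,u+L)$ be a run of $f$ with period $P$. Consider an $H\times w$ rectangle in $F_t$ with top-left corner $(x,y)$. If
$$t+x+y=u,\qquad H+w-1=L,\qquad H,w\ge2P,$$
then the rectangle is a 2D run with both periods equal to $P$.

*Proof.* An integer $r<w$ is a horizontal period of the rectangle exactly when $f[v]=f[v+r]$ for all $v\in[u,u+L-r)$. This says that $r$ is a period of $f[u,u+L)$. The same holds for vertical periods $r<H$. Thus both smallest periods are $P$.

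Extending the rectangle by a row or column extends this factor of $f$ by one letter, which destroys the period $P$. ∎

**Proposition 10.** Let $k\ge2$ and $z\ge2k$ be integers, and put $\alpha=(z+\sqrt{z^2+4})/2$. For all $2\le m\le n$, some binary $m\times n$ array has at least
$$\Bigl(1-\frac{2k-1}{\sqrt{z^2+4}}\Bigr)mn\log_\alpha m-O_z(mn)$$
$k$-runs.

*Proof.* Let $\sigma$ be the morphism $a\mapsto a^zb$, $b\mapsto a$. Put $s_j=\sigma^j(a)$ and $P_j=|s_j|$. For $j\ge1$,
$$\sigma^j(b)=s_{j-1},\qquad s_{j+1}=s_j^z s_{j-1}.$$
The words $s_j$ are prefixes of an infinite word $f=\sigma(f)$. The recurrence $P_{j+1}=zP_j+P_{j-1}$ has characteristic roots $\alpha$ and $-1/\alpha$, so
$$P_j=\Theta_z(\alpha^j),\qquad P_{j-1}/P_j=1/\alpha+O_z(\alpha^{-2j}). \tag{2}$$

We need three standard properties of these words, valid for $j\ge1$.

1. The word $s_j$ is primitive. Indeed, $\sigma$ changes the letter counts $(N_a,N_b)$ to $(zN_a+N_b,N_a)$, so the counts stay coprime.
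2. The words $s_j$ and $s_{j-1}$ end in different letters. This follows by induction from the recurrence.
3. The longest common prefix of $s_js_{j-1}$ and $s_{j-1}s_j$ has length $P_j+P_{j-1}-2$. For $j=1$, compare $a^zba$ with $a^{z+1}b$. For the induction step, use $s_{j+1}s_j=s_j^z(s_{j-1}s_j)$ and $s_js_{j+1}=s_j^z(s_js_{j-1})$.

**Runs of $f$.** The word $f$ contains no $bb$. Since $f=\sigma(f)$, cutting after each $b$ splits $f$ into words $a^zb$ and $a^{z+1}b$. Applying $\sigma^j$ splits $f$ into *level-$j$ blocks* $s_j^rs_{j-1}$, with $r\in\{z,z+1\}$.

Consider such a block, and let $B$ be its length. The next block begins with $s_j$, so from the start of our block we read $s_j^rs_{j-1}s_j$. The periodic word $s_js_js_j\cdots$ begins with $s_j^rs_js_{j-1}$. By property 3, the period $P_j$ therefore lasts for exactly $B+P_j-2$ letters. By property 2, it does not extend to the left. By property 1 and the periodicity lemma, it is the smallest period.

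Thus each level-$j$ block of length $B$ starts a run of $f$ with period $P_j$ and length $B+P_j-2$.

The number of pairs $(H,w)$ with $H,w\ge kP_j$ and $H+w-1=B+P_j-2$ is
$$B-(2k-1)P_j, \tag{3}$$
which is positive because $B>zP_j$. In each such pair, $H$ and $w$ are at most $D_j:=(z+3)P_j$.

**Density of blocks.** Fix $j$ and let $M\to\infty$. Let $N_a,N_b$ be the letter counts of $s_{M-j}$. Their recurrence gives $N_a/N_b\to\alpha$. The prefix $s_M=\sigma^j(s_{M-j})$ has length $N_aP_j+N_bP_{j-1}$, and $N_b+O(1)$ level-$j$ blocks start in it. The number of blocks per letter therefore tends to $1/(\alpha P_j+P_{j-1})$.

**Averaging.** Keep $m,n$ fixed, and choose $t$ uniformly from $[0,P_M)$. Fix a level $j\ge1$ with $D_j\le m$, and a cell $(x,y)$ with $x<m-D_j$ and $y<n-D_j$.

Whenever a level-$j$ block of length $B$ starts at $t+x+y$, Lemma 9 gives $k$-runs of $F_t$ with corner $(x,y)$ and periods $P_j$. Their number is given by (3). The blocks starting in $[x+y,x+y+P_M)$ have total length $P_M+O(D_j)$. As $M\to\infty$, the expected number of these $k$-runs thus tends to
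$$1-\frac{(2k-1)P_j}{\alpha P_j+P_{j-1}}
=1-\frac{2k-1}{\sqrt{z^2+4}}+O_z(\alpha^{-2j}).$$
Here we used (2) and $\alpha+1/\alpha=\sqrt{z^2+4}$.

Runs with different corners or different periods are distinct, so we may sum over cells and levels. There are $\log_\alpha m-O_z(1)$ levels with $D_j\le m$. Level $j$ has
$$(m-D_j)(n-D_j)\ge mn-2nD_j$$
eligible cells, and $\sum_{D_j\le m}D_j=O(m)$. The limiting expectation is therefore at least the claimed quantity. Every such expectation is at most the maximum number of $k$-runs in a binary $m\times n$ array, which proves the proposition. ∎

Taking $k=2$ and $z=9$ gives $c\,mn\log_2m-O(mn)$ runs, where
$$c=\frac{1-3/\sqrt{85}}{\log_2\bigl((9+\sqrt{85})/2\bigr)}=0.2116\ldots$$

This is $\Omega(mn\log m)$ once $m$ exceeds an absolute constant. For smaller $m$, use a checkerboard of monochromatic $2\times2$ squares. Each complete square is a run, giving $\lfloor m/2\rfloor\lfloor n/2\rfloor=\Omega(mn)$ runs. This completes the proof of Theorem 1.

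## 6. Large exponents: proof of Theorem 2

For the lower bound, apply Proposition 10 with $z=\lceil k\ln k\rceil$. Then $(2k-1)/\sqrt{z^2+4}=O(1/\ln k)$ and $\ln\alpha=\ln k+\ln\ln k+o(1)$, which gives the claim.

For the upper bound, put
$$\kappa=(\ln k)^2,\qquad r=\frac{k}{2\kappa^2}.$$
Assume $k\ge8$ is large enough that $r>1$. We split the $k$-runs by their height $H$ and width $w$.

**Wide runs: $w\ge\kappa H$.** Fix a row interval $I$ of size $H$. The column intervals of the $k$-runs on $I$ are distinct runs of $A_I$, each at least eight times as long as its period.

Consider those whose length satisfies $\ell\le w<2\ell$, for a real $\ell>0$. Their periods are less than $\ell/4$. By (P2), any two share fewer than $\ell/2$ positions, so their starting points differ by more than $\ell/2$. All starting points lie between $0$ and $n-\ell$, so there are at most $2n/\ell$ such runs.

Summing over $\ell=\kappa H,2\kappa H,4\kappa H,\dots$ gives at most $4n/(\kappa H)$ wide runs on $I$. The total number of wide runs is at most
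$$\sum_{H=2}^m m\cdot\frac{4n}{\kappa H}\le\frac{4mn\ln m}{\kappa}.$$

**Tall runs: $H\ge\kappa w$.** These have $w\le m$. The symmetric argument bounds their number by $\sum_{w=2}^m n\cdot4m/(\kappa w)\le 4mn\ln m/\kappa$.

**Balanced runs: $H/\kappa<w<\kappa H$.** For each balanced run, choose a blocking interval of length $\lceil H/\kappa\rceil\le w$. Label the run by its top row and the first column of this interval. There are at most $mn$ labels.

Suppose runs $R,R'$ have the same label, with top row $i$, and their heights satisfy $H\le H'\le rH$. Their blocking intervals then satisfy $K\subseteq K'$. Their horizontal and vertical periods satisfy
$$p,p'\le\frac{\kappa H'}{k}\le\frac{H}{2\kappa}\le\frac{|K|}2,
\qquad q,q'\le\frac{H'}k\le\frac H2 .$$
The rectangle $[i,i+H)\times K$ lies in both runs, so Lemma 5 gives $p=p'$ and $q=q'$.

If $H'>H$, then the vertical period $q$ continues into row $i+H$ on all of $K$. This is impossible because $K$ is blocking for $R$. Hence $H'=H$, and (P2) gives $R=R'$.

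It follows that successive heights of the runs with a given label differ by a factor greater than $r$. All these heights lie between $k>r$ and $m$. So each label is used at most $\ln m/\ln r$ times.

Adding the three cases,
$$\rho_k(m,n)\le mn\ln m\Bigl(\frac1{\ln r}+\frac8\kappa\Bigr).$$
Since $\ln r=\ln k-4\ln\ln k-\ln2$, this is $(1+O(\ln\ln k/\ln k))\,mn\log_k m$. ∎

## 7. Higher dimensions: proof of Theorem 3

**Upper bound.** For each run, choose an axis carrying its longest side and another carrying its second-longest side. There are $d(d-1)$ ordered choices. Let $h$ be the power of two, $2\le h\le n$, such that the second-longest side lies in $[h,2h)$.

Each of the other $d-2$ sides is shorter than $2h$, so their intervals can be chosen in at most $(2hn)^{d-2}$ ways. Fix these intervals, and regard each resulting $(d-2)$-dimensional cross-section as a single letter. This gives an $n\times n$ array on the two chosen axes.

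By Lemma 4, the run becomes a 2D run of this array, with height in $[h,2h)$ and width at least $h$. By Proposition 8, there are at most $4n^2$ of these. Since $d\ge3$, the sum over powers of two is geometric, and the total is at most
$$d(d-1)\cdot4n^2\sum_h(2hn)^{d-2}\le d(d-1)\,2^{d+1}n^{2d-2}.$$

**Lower bound.** We extend the staircase example of [5]. Put $r=\lfloor n/(2d)\rfloor\ge1$ and $a=(d-1)r$. Define a binary array on $[0,n)^d$ by
$$A[x]=0\iff a\le x_1+\dots+x_d\le d(n-1)-a .$$
Let $E$ be the set of nonnegative integer vectors with coordinate sum $a$. Choosing the first $d-1$ coordinates freely from $\{0,\dots,r\}$ shows that $|E|\ge(r+1)^{d-1}$.

For $u,v\in E$, consider the box $\prod_j[u_j,n-v_j)$. Its sides are at least $n-2a\ge2r\ge2$. Its smallest and largest coordinate sums are exactly $a$ and $d(n-1)-a$. It therefore contains only zeros, and every extension by one layer adds a one. So it is a run.

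Different pairs $(u,v)$ give different boxes. The array thus has at least $(r+1)^{2d-2}\ge(n/(2d))^{2d-2}$ runs. ∎
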